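\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\thmin}{\underline{\theta}}
\newcommand{\thmax}{\bar{\theta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Monopoly, Costly Learning, and Downward Distortions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A monopolist sells goods of different qualities to a buyer who
decides, at a cost, what to learn about his valuation. Mensch, Ravid, and
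Thereze show that every realized type receives strictly less than the efficient
quality, unless it is the highest type the prior allows. We give a short,
self-contained proof. It constructs the shadow price of information as the lower
boundary of a convex set in the plane, and then considers a single deviation by
the seller. The same deviation covers the case in which some types are not worth
serving.
\end{abstract}

\section{Introduction}

A shopper's reasons to study a product line depend on what it contains. A firm
that changes its menu therefore changes what its customers know. This feedback
interferes with the textbook argument that a monopolist underprovides quality.
That argument lowers the quality sold to all types above a threshold and weighs
the rents saved against the surplus lost, holding the distribution of types
fixed.

\citet{MRT}, henceforth MRT, show that the conclusion survives and even
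strengthens: the highest realized type is also underserved, unless it is the
highest possible valuation. This is their Theorem~2. We prove it by a version of
the textbook argument in which the buyer's information moves together with the
menu.

\paragraph{The Model} We use MRT's model. A seller posts qualities and prices as
in \citet{MR}. The buyer then selects any signal about his valuation, pays a
cost that is linear in the distribution of his posterior mean, and makes a
purchase. The prior is arbitrary.

\paragraph{Results} MRT's proof imports a duality theorem for linear persuasion
and normalizes the allocation at its jumps. It then uses four families of
allocation perturbations to treat the lowest type and the types at which the
shadow price of information bends. A family of signal perturbations and a chord
argument carry the conclusion to the remaining types.

Our proof rests on two lemmas. Lemma~\ref{lem:price} obtains the shadow price
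from one first-order condition of the buyer, so no duality theorem is needed.
Lemma~\ref{lem:cut} starts from a type that is not underserved and constructs
one deviation for the seller. She lowers quality around and above that type.
Lower types keep their quality, and their posterior means adjust to make this
possible. We therefore never need to know whether those types are distorted,
which is what removes the passage from one type to another.

The argument gives slightly more than MRT's statement. The given optimal
allocation needs no modification below the highest possible type. The proof also
applies when exclusion can be efficient, a case for which MRT offer a sketch.

\paragraph{Related Literature} The only proof of the theorem we know is MRT's,
whose paper merges earlier work by Mensch and Ravid and by Thereze. The
reduction to cost-compensating allocations (Proposition~\ref{prop:cc}) is
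theirs, and we reprove it. So are the ideas of lowering the marginal price on an
upper interval and of contracting the signal where that price is constant. We
add the idea of doing both at once, in the proportion that leaves lower
qualities unchanged. \citet{Mensch} studies the related problem of selling an
indivisible good. With exogenous information, downward distortion goes back to
\citet{MR}, and \citet{Hellwig} proves it for arbitrary type distributions.

The existence of a shadow price is known for more general objectives than ours
\citep{Kolotilin,DM,DizdarKovac,DK}. The tangent lines in our construction
appear in \citet{DK} and \citet{MS}, and are relatives of the supporting
hyperplanes in \citet{CDL}. We have not seen the convex-hull argument elsewhere.
It is short because the buyer's objective is a convex function minus a smooth
one.

\section{Model}\label{sec:model}

There is one seller (she) and one buyer (he). The buyer's valuation $\bth$ has
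distribution $F_0$ and mean $\theta_0$. It takes values in
$\Theta=[\thmin,\thmax]\subseteq\mathbb{R}_+$, where $\thmin<\thmax$ both belong
to $\supp F_0$. If quality $q\in[0,\bar q]$ is sold for a transfer $t$, the
buyer gets $\bth q-t$ and the seller gets $t-\kappa(q)$. The production cost
$\kappa$ is strictly convex and continuously differentiable, with
$\kappa'(0)<\thmin$ and $\kappa'(\bar q)\geq\thmax$.

A \textbf{signal} is the distribution $F$ of a random variable $\bs$ with
$\E[\bth\mid\bs]=\bs$. Equivalently, $\int\varphi\dd F\leq\int\varphi\dd F_0$
for every continuous convex $\varphi$ on $\Theta$ \citep{Strassen}. We call
values of $\bs$ types, write $F(A)$ for the probability of a set $A$, and let
$\thmin_F$ and $\thmax_F$ be the endpoints of $\supp F$. The signal costs
$\int c\dd F$, where $c$ is differentiable and, for some $0<m\leq M$,
\begin{equation}\label{eq:c}
m(y-x)\leq c'(y)-c'(x)\leq M(y-x)\qquad\text{for all }x\leq y\text{ in }\Theta.
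\end{equation}
MRT's assumptions imply ours. In particular, their $c''$ is continuous and
strictly positive on $\Theta$, which gives \eqref{eq:c}.

As in MRT, the seller's menu is described by an \textbf{allocation}, a
nondecreasing map $Q:\Theta\to[0,\bar q]$. Type $x$ earns the rent
$V_Q(x)=\int_{\thmin}^xQ(y)\dd y$ and pays $T_Q(x)=xQ(x)-V_Q(x)$. Monotonicity
of $Q$ makes truthful reporting optimal:
\begin{equation}\label{eq:truth}
V_Q(x)\geq V_Q(y)+Q(y)(x-y)=xQ(y)-T_Q(y)\qquad\text{for all }x,y\in\Theta.
\end{equation}
An outcome $(Q,F)$ is \textbf{incentive compatible} (IC) if $F$ maximizes
$\int(V_Q-c)\dd G$ among all signals $G$. It is \textbf{seller optimal} if it
maximizes the profit $\int(T_Q-\kappa\circ Q)\dd F$ among IC outcomes.

We write $[y]_0^b=\min\{\max\{y,0\},b\}$ and $y_+=\max\{y,0\}$.

\section{Cost-Compensating Allocations}\label{sec:cc}

This section describes a family of allocations for which the buyer's learning
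incentives can be checked at a glance.

\begin{definition}
Let $p:\Theta\to\mathbb{R}$ be nondecreasing, and let $P$ be an indefinite
integral of $p$. Given a signal $F$, we say $p$ is \textbf{$F$-tight} if
$\int P\dd F=\int P\dd F_0$.
\end{definition}

Since $P$ is convex, tightness says that $F$ is as good as full information for
someone whose payoff is $P$.\footnote{Integration by parts gives
$\int P\dd F_0-\int P\dd F=\int I_F\dd p$, where
$I_F(x)=\int_{\thmin}^x(F_0-F)([\thmin,y])\dd y\geq0$. Tightness is therefore
MRT's requirement that $p$ be constant on the intervals where $I_F>0$. We do not
use this equivalence.} The first lemma shows that the buyer's net payoff is
supported from above by such a function, which is the shadow price of
information.

\begin{lemma}\label{lem:price}
If $(Q,F)$ is IC, then some $F$-tight $p$ has an indefinite integral $P$ such
that $P\geq V_Q-c$ on $\Theta$, and
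\[
P=V_Q-c\quad\text{and}\quad p=Q-c'\qquad\text{on }\supp F.
\]
\end{lemma}

To see the idea, let $\bv$ be the marginal value to the buyer of having the true
valuation $\bth$ among those that generate the realization $\bs$. He can always
withdraw a little probability from his realizations and pool it into a new one.
This cannot pay, so every weighted average of the random point $(\bth,\bv)$ lies
on or above the graph of $V_Q-c$. The lower boundary of these averages is $P$.

Following MRT, we associate with the marginal price $p$ the
\textbf{cost-compensating} allocation
\[
Q_p=[\,p+c'\,]_0^{\bar q}.
\]
The next result is their Theorem~1, stated in terms of tightness.

\begin{proposition}\label{prop:cc}
Let $F$ be a signal.
\begin{enumerate}
\item[(i)] If $p$ is $F$-tight and $0\leq p+c'\leq\bar q$ holds $F$-almost
surely, then $(Q_p,F)$ is IC.
\item[(ii)] If $(Q,F)$ is IC, then some $F$-tight $p$ satisfies $p+c'=Q$ and
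$V_{Q_p}\leq V_Q$ on $\supp F$.
\end{enumerate}
\end{proposition}

Thus the seller can switch to a cost-compensating allocation, induce the same
signal, sell the same qualities, and earn at least as much.

\section{Downward Quality Distortions}\label{sec:main}

We now state the theorem. Without its last sentence, it is MRT's Theorem~2.

\begin{theorem}\label{thm:main}
Let $(Q^*,F)$ be seller optimal. There is an allocation $Q$, equal to $Q^*$
$F$-almost surely, such that $(Q,F)$ is seller optimal and
\[
\kappa'(Q(x))\leq x\qquad\text{for all }x\in\supp F,
\]
with equality if and only if $x=\thmax$. Moreover, one can take $Q=Q^*$ on
$[\thmin,\thmax)$.
\end{theorem}

An excluded type is underserved because $\kappa'(0)<\thmin$. The substance of
the theorem is therefore the following lemma.

\begin{lemma}\label{lem:cut}
Let $(Q^*,F)$ be seller optimal. Suppose $\theta^*\in\supp F$ satisfies
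$Q^*(\theta^*)>0$ and $\kappa'(Q^*(\theta^*))\geq\theta^*$. Then
$\theta^*=\thmax$. If in addition $F$ has an atom at $\thmax$, then
$\kappa'(Q^*(\thmax))=\thmax$.
\end{lemma}

The proof evaluates a deviation at the buyer's \emph{old} types. Let $(Q,F)$ be
seller optimal and let $(\tilde Q,\tilde F)$ be IC. Take any jointly distributed
$\bs\sim F$ and $\tilde\bs\sim\tilde F$, and put $\bq=Q(\bs)$ and
$\tilde\bq=\tilde Q(\tilde\bs)$. By \eqref{eq:truth}, we have
$T_{\tilde Q}(\tilde\bs)\geq\bs\tilde\bq-V_{\tilde Q}(\bs)$. Seller optimality
then gives
\[
\E[\bs\bq-V_Q(\bs)-\kappa(\bq)]\geq
\E[\bs\tilde\bq-V_{\tilde Q}(\bs)-\kappa(\tilde\bq)].
\]
Because $\kappa$ is convex, it follows that
\begin{equation}\label{eq:compare}
\E\big[V_Q(\bs)-V_{\tilde Q}(\bs)\big]\leq
\E\big[(\bs-\kappa'(\tilde\bq))(\bq-\tilde\bq)\big].
\end{equation}
That is, the rents saved cannot exceed the surplus lost. The new signal enters
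only through the qualities sold, so a type whose quality is unchanged
contributes nothing to the right side.

The deviation lowers $p$ by $\epsilon$ from $\theta^*$ upward. If $p$ is flat
around $\theta^*$, monotonicity forces the seller to lower it on the whole flat
stretch, including the part to the left of $\theta^*$. She restores the quality
of the types there by raising their posterior means until $c'$ has risen by
$\epsilon$. To preserve the mean, she lowers the posterior means near
$\theta^*$. This reduces quality near $\theta^*$ further, which is harmless at
the margin because $\theta^*$ is not underserved. What remains is the familiar
gain from cutting quality and rents above $\theta^*$.

\paragraph{Example. (Binary types)} Let $F_0$ be binary and
$c(x)=\gamma(x-\theta_0)^2/2$. Suppose the seller-optimal signal has two
interior realizations $\theta_L<\theta_H$, with probabilities $f_L$ and $f_H$.
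Tightness makes $P$ affine, so we can take $p$ constant. Lower $p$ by
$\epsilon$, raise $\theta_L$ by $\epsilon/\gamma$, and lower $\theta_H$ by
$\epsilon f_L/(\gamma f_H)$. The low quality is unchanged, and the high quality
falls by $\epsilon/f_H$. To first order, the left side of \eqref{eq:compare} is
$\epsilon(\theta_0-a)$, where $a=\inf\{x:Q_p(x)>0\}\leq\theta_L$. Hence
\[
\theta_H-\kappa'(Q_p(\theta_H))\geq\theta_0-a>0,
\]
so the highest realized type is underserved.\hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:remarks}

MRT discuss relaxing two assumptions of their theorem. Our proof accommodates
both relaxations.

\bigskip
\textbf{Efficient exclusion.} Neither Proposition~\ref{prop:cc} nor
Lemma~\ref{lem:cut} uses $\kappa'(0)<\thmin$. If only $\kappa'(0)<\thmax$, the
proof of Theorem~\ref{thm:main} therefore gives its conclusion at every
$x\in\supp F$ with $Q(x)>0$. At most one point of $\supp F$ is excluded, since
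$Q^*=p+c'$ is strictly increasing there.

\bigskip
\textbf{Unbounded derivatives of $c$.} Suppose only that $c$ is continuous on
$\Theta$ and twice continuously differentiable in its interior, with
$c''\geq m>0$. An endpoint at which $c'$ is infinite cannot lie in the support
of a buyer-optimal signal. Indeed, suppose $c'(\thmax)=\infty$ and
$\thmax\in\supp F$. Shift the realizations in $(\thmax-\eta,\thmax]$ down and
those in $[\thmin,\theta_0]$ up, each group by a constant, so that each shift
has expected size $\epsilon$. For small $\epsilon$, the result is a signal, as
in Step~2 of the proof of Lemma~\ref{lem:cut}. It loses at most $\bar q\epsilon$
in rents and saves at least $[c'(\thmax-2\eta)-c'(\theta_0+\eta)]\epsilon$ in
costs, a strict gain when $\eta$ is small. The other endpoint is symmetric.

Hence $c'$ is bounded and uniformly continuous on a neighborhood of
$[\thmin_F,\thmax_F]$ in $\Theta$. This suffices for Lemma~\ref{lem:price},
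whose quadratic error terms become $o(\epsilon)$ and $o(\alpha)$, and for the
incentive check in Step~3. The bound $M$ is otherwise used only to control the
term $\be$ in Step~4. If $\theta^*<\thmax$, that term arises only for interior
$\theta^*$, so a bound on $c''$ near $\theta^*$ suffices. If $\theta^*=\thmax$,
there is nothing to prove unless $\kappa'(Q^*(\thmax))>\thmax$. In that case the
contribution of $\be$ is nonpositive and can be dropped.

\appendix

\section{Proofs Appendix}

\subsection{Proofs from Section~\ref{sec:cc}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:price}}]
Let $\Phi=V_Q-c$ and $\ell_y(x)=\Phi(y)+[Q(y)-c'(y)](x-y)$. By \eqref{eq:c} and
\eqref{eq:truth},
\begin{equation}\label{eq:tangent}
\Phi(x)\geq\ell_y(x)-M(x-y)^2\qquad\text{for all }x,y\in\Theta.
\end{equation}
Take $\bs\sim F$ with $\E[\bth\mid\bs]=\bs$, and put $\bv=\ell_{\bs}(\bth)$.
Then $\bv$ is bounded, and $\E\bv=\E\Phi(\bs)$ is the buyer's optimal payoff.

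Let $\bh\geq0$ be a bounded function of $(\bth,\bs)$ with $\E\bh=1$. Consider
the signal that shows a blank with probability $\epsilon\bh$ and shows $\bs$
otherwise. The posterior mean after a blank is $\E[\bh\bth]$. After $\bs$, it is
\[
\bs'=\frac{\E[(1-\epsilon\bh)\bth\mid\bs]}{\E[1-\epsilon\bh\mid\bs]}
=\bs+O(\epsilon),
\]
uniformly in $\bs$. Using buyer optimality, and then \eqref{eq:tangent} and the
fact that $\ell_{\bs}$ is affine,
\begin{align*}
\E\bv&\geq\epsilon\,\Phi(\E[\bh\bth])+\E[(1-\epsilon\bh)\Phi(\bs')]\\
&\geq\epsilon\,\Phi(\E[\bh\bth])+\E[(1-\epsilon\bh)\bv]-O(\epsilon^2).
\end{align*}
Hence $\E[\bh\bv]\geq\Phi(\E[\bh\bth])$.

Let $K\subset\mathbb{R}^2$ be the closure of the set of points
$(\E[\bh\bth],\E[\bh\bv])$, over all such $\bh$. This set is compact and convex,
and lies on or above the graph of $\Phi$. It contains the support of
$(\bth,\bv)$, as one sees by taking $\bh$ proportional to the indicator of a
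small ball. In particular, it projects onto $\Theta$. Its lower boundary
$P(x)=\min\{v:(x,v)\in K\}$ is convex and lower semicontinuous on an interval,
hence continuous. We have $P\geq\Phi$, and $P(\bth)\leq\bv$ almost surely, so
\[
\E\Phi(\bs)\leq\E P(\bs)\leq\E P(\bth)\leq\E\bv=\E\Phi(\bs).
\]
Equality holds throughout. Thus $P=\Phi$ on $\supp F$,
$\int P\dd F=\int P\dd F_0$, and $P(\bth)=\ell_{\bs}(\bth)$ almost surely.

It remains to choose $p$. For $y\in\supp F$, $x\in\Theta$, and $\alpha\in(0,1]$,
convexity and \eqref{eq:tangent} give
\begin{align*}
(1-\alpha)P(y)+\alpha P(x)&\geq\Phi(y+\alpha(x-y))\\
&\geq(1-\alpha)P(y)+\alpha\ell_y(x)-O(\alpha^2).
\end{align*}
So $P\geq\ell_y$; that is, $Q(y)-c'(y)$ is a subgradient of $P$ at $y$. Since
$P(\bth)=\ell_{\bs}(\bth)$, the function $P$ has a subgradient of absolute value
at most $\bar q+\max|c'|$ at $F_0$-almost every point. Taking limits, it has one
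at $\thmin$ and at $\thmax$, and hence it is subdifferentiable throughout
$\Theta$. Let $p$ be any selection of subgradients that equals $Q-c'$ on
$\supp F$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cc}}]
(i) The set $N=\{0\leq p+c'\leq\bar q\}$ is an interval with $F(N)=1$. The
function $V_{Q_p}-c-P$ has derivative $Q_p-(p+c')$ almost everywhere. This
derivative is positive to the left of $N$, zero on $N$, and negative to the
right. So the function attains its maximum, $d$, throughout the closure of $N$.
For any signal $G$,
\[
\int(V_{Q_p}-c)\dd G\leq d+\int P\dd G\leq d+\int P\dd F_0
=\int(V_{Q_p}-c)\dd F,
\]
where the equality uses tightness.

(ii) Take $p$ and $P$ from Lemma~\ref{lem:price}, so that $p+c'=Q$ on $\supp F$.
Let $N$ and $d$ be as in (i), and let $z=\inf N$. Since $V_{Q_p}(z)=0$, we have
$d=-c(z)-P(z)\leq-V_Q(z)\leq0$. On $\supp F$, therefore,
$V_{Q_p}=d+c+P=d+V_Q\leq V_Q$.
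\end{proof}

\subsection{Proofs from Section~\ref{sec:main}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cut}}]
By Proposition~\ref{prop:cc}, some $F$-tight $p$ has $p+c'=Q^*$ on $\supp F$ and
makes $(Q_p,F)$ seller optimal. Let $\bs\sim F$, and write
\[
Q=Q_p,\qquad\bq=Q(\bs),\qquad k=p(\theta^*),\qquad w(x)=x-\kappa'(Q(x)).
\]
By hypothesis, $Q(\theta^*)>0$ and $w(\theta^*)\leq0$. Below, $\delta>0$ is
small, and $\epsilon>0$ is small given $\delta$.

\medskip\noindent\textbf{Step 1: Lower the marginal price.} Define
\[
(U,g_\epsilon)=
\begin{cases}
\big(\{p>k\},\ [p-k]_0^\epsilon\big)
&\text{if $\theta^*<\thmax$ and $p>k$ on $(\theta^*,\thmax]$},\\[2pt]
\big(\{p\geq k\},\ [p-k+\epsilon]_0^\epsilon\big)&\text{otherwise}.
\end{cases}
\]
In both cases $U$ is a nonempty upper interval containing $(\theta^*,\thmax]$,
and each $x$ has $g_\epsilon(x)=\epsilon\one_U(x)$ once $\epsilon$ is small
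enough. Both $g_\epsilon$ and $p_\epsilon=p-g_\epsilon$ are nondecreasing, so
their indefinite integrals have weakly lower expectations under $F$ than under
$F_0$. Their sum $p$ is $F$-tight, so each of them is $F$-tight. By bounded
convergence, so is $\one_U$.

Let $Q_\epsilon=Q_{p_\epsilon}$ and $a=\inf\{x\in U:Q(x)>0\}\leq\theta^*$. On
$[\thmin,\thmax_F]$ we have $p+c'\leq\bar q$, so there $(Q-Q_\epsilon)/\epsilon$
converges boundedly to the indicator of $U\cap\{Q>0\}$. Hence
\begin{equation}\label{eq:rents}
\tfrac1\epsilon\,\E[V_Q(\bs)-V_{Q_\epsilon}(\bs)]\to\E(\bs-a)_+
\qquad\text{as }\epsilon\to0.
\end{equation}

\medskip\noindent\textbf{Step 2: Adjust the signal.} Let
\[
L=\{x\in U:x<\theta^*-2\delta\},\qquad
B=\{x\in\Theta:|x-\theta^*|\leq\delta\}.
\]
We have $F(B)>0$ because $\theta^*\in\supp F$. If $F(L)=0$, set
$\bs_\epsilon=\bs$. Otherwise $U$ is of the second kind, so $p=k$ on an interval
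containing $L$ and $B$. In that case, set
\[
\bs_\epsilon=
\begin{cases}
(c')^{-1}(c'(\bs)+\epsilon)&\text{if }\bs\in L,\\
\bs-\lambda&\text{if }\bs\in B,\\
\bs&\text{otherwise},
\end{cases}
\]
where the constant $\lambda$ makes $\E\bs_\epsilon=\E\bs$. By \eqref{eq:c},
realizations in $L$ rise by at most $\epsilon/m$, so
$0\leq\lambda\leq\epsilon/(mF(B))$. All moves go toward $y=\theta^*-3\delta/2$
without passing it. Every convex $\varphi$ therefore satisfies
$\varphi(\bs_\epsilon)-\varphi(\bs)\leq\varphi'_+(y)(\bs_\epsilon-\bs)$, and the
right side has mean zero. Thus the distribution $F_\epsilon$ of $\bs_\epsilon$
is a signal. The moves preserve the mean and take place within an interval on
which $p_\epsilon$ is constant, so $p_\epsilon$ is also $F_\epsilon$-tight.

\medskip\noindent\textbf{Step 3: Check incentives.} Put
$\bq_\epsilon=p_\epsilon(\bs_\epsilon)+c'(\bs_\epsilon)$. Almost surely,
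\begin{equation}\label{eq:qualities}
\bq-\bq_\epsilon=g_\epsilon(\bs)\one_{\{\bs\notin L\}}+\be,
\qquad\text{where }\be=[c'(\bs)-c'(\bs_\epsilon)]\one_{\{\bs\in B\}}.
\end{equation}
By \eqref{eq:c} and Step~2, $0\leq\be\leq M\epsilon/(mF(B))$. So
$\E\be\leq M\epsilon/m$, $\bq_\epsilon\leq\bq\leq\bar q$, and
$\bq_\epsilon\to\bq$ uniformly.

We also have $\bq_\epsilon\geq0$. If $\thmin_F\notin U$, then
$g_\epsilon(\thmin_F)=0$ and $\bs_\epsilon\geq\thmin_F$, so
$\bq_\epsilon\geq Q(\thmin_F)$. If $\thmin_F\in U$, then either $\bs\in L$ and
$\bq_\epsilon=\bq$, or $\bs\in U\setminus L$ and
$\bq\geq Q(\theta^*)-2M\delta>0$, in which case uniform convergence applies. By
Proposition~\ref{prop:cc}(i), $(Q_\epsilon,F_\epsilon)$ is IC, and
$\bq_\epsilon=Q_\epsilon(\bs_\epsilon)$.

\medskip\noindent\textbf{Step 4: Compare profits.} Apply \eqref{eq:compare} to
$(Q_\epsilon,F_\epsilon)$, divide by $\epsilon$, and let $\epsilon\to0$. By
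\eqref{eq:rents} and \eqref{eq:qualities},
\[
\int(x-a)_+\dd F\leq\int_{U\setminus L}w\dd F+\frac Mm\sup_Bw_+.
\]
The last term comes from $\be$ and is absent if $F(L)=0$. When it is present,
$p$ is constant near $\theta^*$, so $w$ is continuous there. Because
$w(\theta^*)\leq0$, the term vanishes as $\delta\to0$. Meanwhile $U\setminus L$
decreases to $U\cap[\theta^*,\thmax]$. Taking the limit and rearranging,
\begin{equation}\label{eq:final}
\int_{x\leq\theta^*}(x-a)_+\dd F
+\int_{x>\theta^*}[\kappa'(Q(x))-a]\dd F
+|w(\theta^*)|\,F(U\cap\{\theta^*\})\leq0.
\end{equation}

\medskip\noindent\textbf{Step 5: Conclude.} Since $Q=p+c'$ is strictly
increasing on $\supp F$, every $x>\theta^*$ in $\supp F$ has
$\kappa'(Q(x))>\kappa'(Q(\theta^*))\geq\theta^*\geq a$. All three terms in
\eqref{eq:final} are therefore zero, and $F$ has no mass above $a$. As
$\theta^*\in\supp F$, this forces $a=\theta^*$.

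If $U$ contained a point below $\theta^*$, then $p=k$ and hence $Q>0$ just to
the left of $\theta^*$, giving $a<\theta^*$. So $\inf U=\theta^*$, and tightness
of $\one_U$ reads
\[
\int(x-\theta^*)_+\dd F_0=\int(x-\theta^*)_+\dd F=0.
\]
Because $\thmax\in\supp F_0$, we get $\theta^*=\thmax$. In particular
$\theta^*\in U$. If $F$ has an atom at $\thmax$, the vanishing of the third term
in \eqref{eq:final} gives $w(\thmax)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Every $x\in\supp F\setminus\{\thmax\}$ has $\kappa'(Q^*(x))<x$. This follows
from Lemma~\ref{lem:cut} if $Q^*(x)>0$, and from $\kappa'(0)<\thmin$ otherwise.
If $\thmax\notin\supp F$, take $Q=Q^*$.

Suppose $\thmax\in\supp F$, and let $\bar q_e\in(0,\bar q]$ solve
$\kappa'(\bar q_e)=\thmax$. We claim that $Q^*\leq\bar q_e$ on
$[\thmin,\thmax)$. If $\thmax$ is an atom, Lemma~\ref{lem:cut} gives
$Q^*(\thmax)\leq\bar q_e$. If not, $\thmax$ is a limit of lower points of
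$\supp F$, at each of which $Q^*<\bar q_e$. In both cases the claim follows by
monotonicity.

Now let $Q=Q^*$ on $[\thmin,\thmax)$ and $Q(\thmax)=\bar q_e$. By the claim, $Q$
is an allocation. Since $V_Q=V_{Q^*}$, the outcome $(Q,F)$ is IC. The quality
$\bar q_e$ uniquely maximizes $\thmax q-\kappa(q)$, so $(Q,F)$ earns weakly more
than $(Q^*,F)$, and strictly more unless $Q=Q^*$ $F$-almost surely. As $(Q^*,F)$
is seller optimal, the two allocations agree $F$-almost surely and $(Q,F)$ is
seller optimal.
\end{proof}

\end{document}
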